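\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\poly}{\operatorname{poly}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}

\begin{document}

\title{Fast recognition and computation of lattice Veech groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In each genus, one can decide in polynomial time whether a translation surface with algebraic coordinates is a lattice surface. When the genus is allowed to vary, polynomial space suffices.

We also give a single algorithm, for all genera, that halts on every input. For a lattice surface it returns generators and a fundamental domain of the Veech group, in time equal to the covolume times a polynomial in the input size. The dependence on the covolume is optimal. A randomized version, which never errs, rejects a non-lattice surface in expected time polynomial in the input size and in $1/(1-\delta)$, where $\delta$ is the critical exponent of the Veech group.
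\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Veech \cite{V} showed that the straight line flow on a translation surface is exceptionally well behaved when the derivatives of the affine automorphisms form a lattice in $\mathrm{SL}_2(\R)$. Two computational problems follow: to tell whether a given surface is such a \emph{lattice surface}, and if it is, to find the group. This paper bounds the cost of both. Throughout, $n$ is the number of bits needed to write the surface down as a union of triangles with coordinates in a number field.

\subsection{Earlier algorithms}
Schmith\"uhsen \cite{Sch} computes the Veech groups of square-tiled surfaces. General methods are due to Bowman \cite{Bow}, Smillie--Weiss \cite{SmW}, Broughton--Judge \cite{BrJ} and Mukamel \cite{Mu}. Our starting point is the algorithm of Edwards, Sanderson and Schmidt \cite{ESS}. It lists group elements by increasing norm, and stops when an area comparison shows that they generate a lattice. It gives no bound on the norm at which this happens, and its stopping test is never satisfied if the group is not a lattice.

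\subsection{Polynomial-time recognition in each genus}
No method that recognizes a lattice by listing its generators can take time polynomial in $n$. In genus two there are lattice surfaces of discriminant $d$ and size $O(\log d)$ whose covolume grows like $d^{3/2}$, see \cite{Ba}, and the number of generators grows at least as fast as the covolume.

We show that the lattice property can nevertheless be decided in polynomial time. For each genus $g\ge2$ there is a deterministic algorithm that does so in time $C_g\,n^{c}$, where $c$ is an absolute constant (Theorem~\ref{t:fixedGenus}). This algorithm uses a finite table depending on $g$, whose existence comes from a theorem of Eskin, Filip and Wright \cite{EFW}.

\subsection{Running time linear in the covolume}
Our other algorithms are explicit and work in all genera at once. The first halts on every input. If the Veech group is a lattice of covolume $\mu$, it finds generators and a fundamental domain in time $\mu\cdot\poly(n)$, which is best possible up to the factor $\poly(n)$. A variant decides the lattice property in polynomial space. See Theorem~\ref{t:walk}.

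With random sampling added, the algorithm rejects a non-lattice surface in expected time $\poly(n,1/(1-\delta))$, where $\delta$ is the critical exponent of the group (Theorem~\ref{t:probe}). By a theorem of Solan \cite{So}, this is polynomial in $n$ in each genus. We do not obtain polynomial time uniformly in the genus; see \S\ref{s:open}.

\subsection{Methods, and related work}
We walk through a tiling of the hyperbolic plane by ideal polygons. The tiling comes from Voronoi's theory of perfect forms \cite{Vo}, with holonomy vectors in place of $\Z^2$; compare Epstein--Penner \cite{EP}. It is dual to the spine used in \cite{SmW}.

On a lattice surface the numbers met during the walk stay small, because their Galois conjugates are bounded. That idea is not new. Hubert--Schmidt \cite{HS} showed that holonomy vectors dominate their conjugates, McMullen \cite{Mc3} controls conjugates by the Hodge norm, and Gottlieb Fenves \cite{GF} bounds the conjugates of cylinder areas. In \S\ref{s:conj} we prove the explicit version that we need.

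A step of the walk may involve exponentially long trajectories, which we follow with the algorithm of Agol, Hass and Thurston \cite{AHT}. Related geometric problems are solved in the real RAM model by Erickson--Nayyeri \cite{EN} and Dubois \cite{Du}. We count bit operations, and so supply our own subroutines.

\section{Background}

\subsection{Translation surfaces}
Let $X=(X,\omega)$ be a closed translation surface of genus $g$ and area $A$. Its set of singularities $\Sigma$ is finite, non-empty, and contains the zeros of $\omega$. As in \cite{ESS}, it may include removable singularities, and affine maps must preserve it. We write $\Gamma=\mathrm{SL}(X,\omega)$ for the Veech group and $\mu\in(0,\infty]$ for the area of $\HH/\Gamma$.

Let $\Lambda\subset\R^2$ be the set of holonomy vectors of saddle connections. It is closed, discrete and symmetric. We often use one letter for a saddle connection and its holonomy, and write $u\wedge v=\det(u,v)$. Set
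\[
\sys=\min_{w\in\Lambda}|w|,\qquad
\beta=\inf\{\,|u\wedge v|/A : u,v\in\Lambda,\ u\wedge v\neq0\,\}.
\]
The number $\beta$ is unchanged by the action of $\mathrm{GL}_2^+(\R)$. The open disks of radius $\sys/2$ about the singularities are disjoint embedded cones. In particular
\begin{equation}\label{e:area}
A\ge \tfrac{\pi}{4}\,\sys^2 .
\end{equation}

\subsection{Lattice surfaces}
A surface whose relative periods lie in $\Q^2$ is a lattice surface \cite{GJ}. By a theorem of Smillie, so is a surface whose orbit is closed in its stratum; see \cite{SmW}. We need the following properties of lattice surfaces. Here $x,y\in H^1(X,\Sigma;\R)$ are the classes of $\operatorname{Re}\omega$ and $\operatorname{Im}\omega$.

\begin{Thm}\label{t:known}
Let $X$ be a lattice surface with trace field $K$, normalized so that $(1,0),(0,1)\in\Lambda$.
\begin{enumerate}
\item[(a)] \cite{V,SmW} The direction of every saddle connection is periodic, and $\beta>0$.
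\item[(b)] \cite{KS,Mc2,Mo1} The field $K$ is totally real of degree at most $g$. It is generated by the values of $x$ and $y$ on $H_1(X,\Sigma;\Z)$.
\item[(c)] \cite{Mo1,Mo2} As $\sigma$ runs over the embeddings of $K$, the planes spanned by $\sigma x$ and $\sigma y$ are mutually orthogonal for the intersection form. For each $\sigma$ there are $a,b\in\mathbb C$ and a holomorphic form $\omega_\sigma\ne0$ with
\[
\int_\gamma\omega_\sigma=a\,\sigma(x(\gamma))+b\,\sigma(y(\gamma))\qquad\text{for all }\gamma\in H_1(X,\Sigma;\Z).
\]
\end{enumerate}
\end{Thm}

For absolute classes, (c) is M\"oller's real multiplication theorem \cite{Mo1}. His torsion theorem for periodic points \cite{Mo2} says that each relative class $\gamma$ has the same periods as some rational absolute class $\gamma'$, for all the $\omega_\sigma$ at once. The identity embedding shows that $\gamma$ and $\gamma'$ have the same holonomy. The formula therefore holds for $\gamma$ too.

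\subsection{Input and cost}
\noindent{\bf Convention.} The input consists of a real number field $F=\Q(\theta)$ and a triangulation of $X$ with vertex set $\Sigma$ and edge vectors in $F^2$. The algebraic integer $\theta$ is given by its minimal polynomial and an isolating interval. Elements of $F$ are written in the basis of powers of $\theta$. The \emph{size} of an object is its length in bits, and $n$ is the size of the input. Time means bit operations on a random access machine. The symbol $\poly$ stands for a polynomial with absolute, effective coefficients, which may change from line to line.

\medskip
We use three standard facts. Arithmetic and comparison in $F$ take polynomial time. A non-zero element of size $s$ has absolute value between $2^{-\poly(n,s)}$ and $2^{\poly(n,s)}$. An algebraic integer of $F$ whose conjugates are bounded by $B\geq 2$ has size $\poly(n,\log B)$.

We also use the weighted orbit counting algorithm of \cite{AHT}, in this form. Suppose we are given $k$ translations between subintervals of $\{1,\dots,N\}$, a point, and a subinterval $I$. Then the number of points of $I$ in the orbit of the given point, under the translations and their inverses, can be computed in time $\poly(k,\log N)$.

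\section{Conjugates of holonomy vectors}\label{s:conj}

Put $\kappa=31g$.

\begin{Lem}\label{l:hodge}
In the setting of Theorem~\ref{t:known}, for all $w,w'\in\Lambda$ and every embedding $\sigma$ of $K$,
\[
\Bigl|\sigma\Bigl(\frac{w\wedge w'}{A}\Bigr)\Bigr|\le\kappa\,\frac{|w|\,|w'|}{\sys^2}.
\]
\end{Lem}

\begin{proof}
Scale $\eta=\omega_\sigma$ so that $\frac i2\int\eta\wedge\bar\eta=1$. By Theorem~\ref{t:known}(c) this integral equals $\operatorname{Im}(\bar ab)\,\sigma(A)$. Similarly, the imaginary part of $\overline{\int_w\eta}\,\int_{w'}\eta$ equals $\operatorname{Im}(\bar ab)\,\sigma(w\wedge w')$. It thus suffices to show that $|\int_w\eta|\le\sqrt\kappa\,|w|$, in units where $\sys=1$.

Consider the cone of radius $1/2$ about a singularity $p$ of angle $2\pi k$, where $k\le 2g-1$. It has a holomorphic coordinate $\zeta$ in the unit disk such that the distance to $p$ is $|\zeta|^k/2$. Write $\eta=df$ with $f=\sum_{j\ge1}a_j\zeta^j$, so that $\pi\sum j|a_j|^2\le1$. Within distance $1/4$ of $p$ we have $|\zeta|^2\le4^{-1/k}\le1-\frac{3}{4k}$. There the Cauchy--Schwarz inequality gives
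\[
|f|^2\le\frac1\pi\log\frac1{1-|\zeta|^2}\le\frac{\log 3g}{\pi}.
\]

Now take a point at distance at least $1/4$ from $\Sigma$. The open disk of radius $1/4$ about it is embedded, since otherwise there would be a cylinder of circumference less than $1/2$. The mean value inequality gives $|\eta/\omega|\le4/\sqrt\pi$ at this point.

Remove from $w$ its points at distance less than $1/4$ from $\Sigma$. Each remaining piece leaves a cone of radius $1/2$ and then enters one, so it has length at least $1/2$. There are thus at most $2|w|$ pieces, with at most $4|w|$ endpoints. The integral over the removed part is a signed sum of values of the functions $f$ at these endpoints. Hence
\[
\Bigl|\int_w\eta\Bigr|\le\frac{4|w|}{\sqrt\pi}\bigl(1+\sqrt{\log3g}\,\bigr).
\]
Finally, $\frac{16}\pi(1+\sqrt{\log 3g}\,)^2\le\frac{32}\pi(1+\log3g)\le\frac{96g}{\pi}\le\kappa$.
\end{proof}

\begin{Def}
Let $D$ be the least positive integer such that $D\,(e\wedge e')/A\in\Z[\theta]$ for all edges $e,e'$ of the input. Put $L_0=(\kappa D)^g$.
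\end{Def}

Both numbers can be computed in polynomial time. By bilinearity, $D\,(w\wedge w')/A$ is an algebraic integer for all $w,w'\in\Lambda$. This remains true on every surface in the $\mathrm{GL}_2^+(\R)$-orbit of $X$.

\begin{Lem}\label{l:beta}
If $X$ is a lattice surface then $\beta\ge1/L_0$. On any surface in its orbit with $(1,0)\in\Lambda$, the horizontal cylinders have circumference at most $L_0$.
\end{Lem}

\begin{proof}
Fix $t>1$ and choose $u,v\in\Lambda$ with $0<u\wedge v\le t\beta A$. Normalize so that $u=(1,0)$ and $v=(0,1)$. Each non-zero coordinate of a holonomy vector is then at least $\beta A\ge1/t$ in absolute value, so $\sys\ge1/t$. Let $d=[K:\Q]$. The norm of $D(u\wedge v)/A$ is a non-zero integer, so Lemma~\ref{l:hodge} gives $1\le D^d\cdot t\beta\cdot(\kappa t^2)^{d-1}$. Let $t\to1$.

For the second claim, take a horizontal cylinder of circumference $c$ and height $h$, and a saddle connection $\tau$ crossing it once. Then $h=|(1,0)\wedge\tau|\ge\beta A\ge\beta ch$.
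\end{proof}

\section{Perfect forms and a tiling by ideal polygons}

In this section $X$ is any translation surface. We view $\HH$ as the set of positive definite quadratic forms on $\R^2$ up to scale. The point $\tau$ of the upper half-plane corresponds to $|x+\tau y|^2$, where $x,y$ now denote coordinates. Geodesics are line segments of forms, and the boundary points are the forms $\hat v=(v\wedge\cdot\,)^2$. Let $\langle\ ,\ \rangle$ be the bilinear pairing on forms with $\langle q,\hat v\rangle=q(v)$.

Each positive definite $q$ defines a flat metric on $X$. Write $\min q$ for the minimum of $q$ on $\Lambda$, and call the vectors that attain it \emph{minimal}. Inequality \eqref{e:area} becomes
\begin{equation}\label{e:det}
A\sqrt{\det q}\ \ge\ \tfrac\pi4\min q .
\end{equation}

\begin{Def}
A form $q$ is \emph{perfect} if $\min q=1$ and it has minimal vectors on at least three lines. Its \emph{cell} $P_q$ is the ideal polygon with vertices $\hat v$, for $v$ minimal. A \emph{flag} is a pair $(u,v)$ of minimal vectors of a perfect form, with $v$ next after $u$ in counterclockwise order.
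\end{Def}

Use a flag $(u,v)$ as basis. The forms with value $1$ at $u$ and $v$ are
\[
q_b=x^2+2bxy+y^2 .
\]
By convexity and \eqref{e:det}, the set of $b\in(-1,1)$ with $\min q_b=1$ is a compact interval $[b_-,b_+]$. The other minimal vectors of the given perfect form have $xy<0$. That form is therefore $q_{b_+}$, and so is determined by the flag. Since none of its minimal vectors has $xy>0$, and $\Lambda$ is discrete, $b_-<b_+$. The form $q_{b_-}$ has a minimal vector with $xy>0$ and none with $xy<0$. Hence it is perfect, and $(v,-u)$ is one of its flags.

\begin{Def}
The two \emph{moves} on flags are $\iota(u,v)=(v,-u)$ and $\rho(u,v)=(v,w)$, where $w$ is the minimal vector of $q_{b_+}$ next after $v$.
\end{Def}

Both moves are permutations with finite cycles. The group $\Gamma$ acts freely on flags and commutes with the moves.

\begin{Prop}\label{p:tiling}
The cells tile $\HH$, and any flag can be reached from any other by moves. If $N\le\infty$ is the number of $\Gamma$-orbits of flags, then
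\[
\pi N/6\le\mu\le\pi N .
\]
\end{Prop}

\begin{proof}
An interior point of $P_q$ can be written $t=\sum a_v\hat v$, summed over the minimal vectors of $q$, with all $a_v>0$. For any perfect $q'$ we have $\langle q',t\rangle\ge\sum a_v=\langle q,t\rangle$. If $t\in P_{q'}$, the reverse inequality holds for the same reason. Then $q'=q$ on three lines, so $q'=q$. Thus an interior point of a cell lies in no other cell.

Perfect forms exist, by the construction in Lemma~\ref{l:flag} below, which is valid on any surface. Let $q$ be one, and let $t$ be a positive definite form outside $P_q$. Some side of $P_q$, belonging to a flag $(u,v)$, separates $t$ from $P_q$. Let $q'$ be the perfect form of $\iota(u,v)$. The functional $\langle q'-q,\cdot\,\rangle$ vanishes at $\hat u$ and $\hat v$ and is positive at the other vertices of $P_q$. Therefore $\langle q',t\rangle<\langle q,t\rangle$.

By \eqref{e:det}, the perfect forms whose pairing with $t$ is bounded lie in a compact set of positive definite forms. Their minimal vectors lie in a finite set, so there are finitely many of these forms. Repeating the step above thus leads to a cell containing $t$. This proves that the cells cover $\HH$. Taking $t$ interior to a given cell shows that every cell is reached, and $\rho$ permutes the flags of a cell cyclically.

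Cut each cell into triangles by joining the point $\sum\hat v$ to its vertices. These triangles correspond to flags up to sign, so the image of $\Gamma$ in $\mathrm{PSL}_2(\R)$ permutes them freely, with $N$ or $N/2$ orbits. An orbit of $k$-sided cells with stabilizers of order $s$ gives $k/s$ orbits of triangles, of total area $(k-2)\pi/s$. The bounds follow from $1/3\le(k-2)/k\le1$.
\end{proof}

\section{Subroutines}

In this section surfaces, vectors and forms are defined over $F$. ``Polynomial'' and $\poly$ refer to the total size of the data given to the subroutine. In particular, a length bound $R$ contributes about $\log R$ to this size.

\subsection{Following a separatrix}

\begin{Lem}\label{l:trace}
Suppose we are given a triangulated surface, a separatrix, an open subsegment $J$ of an edge transverse to it (possibly empty), and a bound $R$. In polynomial time one can decide whether the separatrix reaches $J\cup\Sigma$ within length $R$. If it does, one can find where it first does so and its holonomy up to that point.
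\end{Lem}

\begin{proof}
We first bound the number of edges crossed. Let $m$ be the number of triangles, and unfold those met by a straight segment. The segment subtends an angle less than $\pi$ at each vertex of the strip, so at most $3m$ consecutive crossed edges issue from one vertex. Among any $3m+1$ consecutive crossed edges, two are therefore opposite sides of a quadrilateral made of two adjacent triangles. Such sides are at distance at least $2^{-\poly}$. Hence a segment of length at most $R$ crosses at most $N=2^{\poly}$ edges.

A separatrix along an edge needs no work. Otherwise lay the transverse edges end to end, using the transverse measure. Flowing across one triangle defines an injective map $f$, which is a translation on each of polynomially many open intervals. The first point $z$ at which the separatrix crosses an edge is not in the image of $f$. Remove $J$ from the domain. We must follow the orbit of $z$ until it leaves the domain, for at most $N$ steps.

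Let $a_1,\dots,a_l\in F$ list $z$, the translation lengths, and the endpoints of the intervals and of their images. A non-zero integer combination of the $a_i$ with coefficients bounded by $N+2$ has absolute value at least $2^{-\poly}$. Approximating the powers of $\theta$ to polynomially many digits thus gives a $\Q$-linear map $\psi:F\to\Q$ that preserves the sign of every such combination, including the sign zero. Apply $\psi$ and clear denominators. We get an injective piecewise translation of an integer interval, under which the starting point has the same itinerary for $N$ steps.

The orbit of the starting point is a finite path beginning there. By \cite{AHT} we can count its visits to each interval. If the total exceeds $N$, the answer is no. Otherwise the counts determine the last point of the true orbit. They also determine the holonomy, because the displacement between successive edges of the unfolded strip depends only on the interval visited. It remains to compare the length with $R$.
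\end{proof}

The first paragraph of the proof also shows that a holonomy vector of length at most $R$ is an integer combination of edge vectors with coefficients at most $2^{\poly}$. Consequently
\begin{equation}\label{e:count}
\text{holonomy vectors of length at most $R$ have polynomial size.}
\end{equation}

\subsection{A normal form for periodic surfaces}
Let $Y$ be horizontally periodic. For each horizontal saddle connection $e$, record:
\begin{itemize}
\item its length;
\item its right-hand neighbors on the bottom of the cylinder above it and on the top of the cylinder below it;
\item the holonomy of $\tau_e$ and the name of $e'$. Here $\tau_e$ crosses the cylinder above $e$, from the left end of $e$ to the left end of a saddle connection $e'$ on the top, with the least possible non-negative horizontal component.
\end{itemize}
These data determine $Y$.

Consider a non-empty set of horizontal saddle connections that is closed under the two neighbor maps and $e\mapsto e'$. It is a union of bottoms of cylinders and also a union of tops, and with each bottom it contains the corresponding top. By comparing total lengths, with each top it contains the corresponding bottom. So it contains every horizontal saddle connection. A choice of first saddle connection therefore numbers all the others, by breadth-first search.

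\begin{Def}
The \emph{code} of $Y$ is the lexicographically least of the records obtained from these numberings.
\end{Def}

Two horizontally periodic surfaces are translation equivalent exactly when their codes agree. From a code one easily builds a triangulation whose edges include all the horizontal saddle connections.

\begin{Lem}\label{l:code}
Given a triangulated surface and a bound $R$, one can decide in polynomial time whether every horizontal separatrix is a saddle connection of length at most $R$, and if so compute the code.
\end{Lem}

\begin{proof}
Lemma~\ref{l:trace} finds the horizontal saddle connections and the corners at which they end. This gives the lengths and neighbors. Since the angles of a triangle are less than $\pi$, some edge $f$ leaves the left end of $e$ into the cylinder above $e$. The first point after this at which $f$ meets a horizontal saddle connection or a singularity is on the top of the cylinder. Lemma~\ref{l:trace} tests whether an initial segment of $f$ contains a crossing point, and distinct crossing points are at least $2^{-\poly}$ apart. Bisection thus finds the first one, along with its position on the top. This gives $e'$ and $\tau_e$.
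\end{proof}

\subsection{Short vectors}
Let $Y$ be given by its code, and let $q$ be positive definite. In this subsection lengths are measured by $q$, and ``vertical'' means $q$-perpendicular to horizontal. Call a saddle connection \emph{rectangular} if it is horizontal, or vertical, or the diagonal of an immersed closed rectangle with horizontal and vertical sides that meets $\Sigma$ only at the ends of this diagonal.

\begin{Lem}\label{l:short}
\begin{enumerate}
\item[(a)] Each $w\in\Lambda$ is a sum of at most $\sqrt2\,|w|/\sys$ rectangular holonomy vectors of length at most $|w|$.
\item[(b)] For an integer $L\geq1$, one can compute a subset of $\Lambda$ containing all rectangular vectors of length at most $L\sys$, in time polynomial in $L$ and the size of the data.
\end{enumerate}
In particular, the vectors $w\in\Lambda$ with $q(w)<2\min q$ can be listed in polynomial time.
\end{Lem}

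\begin{proof}
(a) Suppose $w$ is not rectangular. On each side of it, grow a triangle with base $w$, moving the apex from the midpoint of $w$ to the corner of the rectangle. On some side the triangle meets a further singularity. At the first such moment, join this singularity within the triangle to the two ends of $w$. This writes $w$ as a sum of at least two holonomy vectors in the same closed quadrant as $w$. Their $\ell^1$-norms add up to that of $w$, which is at most $\sqrt2|w|$, and each is at least $\sys$. Now repeat with the summands.

(b) Fix a length bound $r$. Horizontal saddle connections are known, and Lemma~\ref{l:trace} finds the vertical ones. By symmetry it suffices to treat diagonals that point up and to the right from the left end of a horizontal saddle connection $e$. The width of the rectangle is then less than $|e|$.

Let $x_0$ be the smaller of $|e|$ and a convenient length in $(r,2r)$. Given $x_{i-1}$, flow the segment $(0,x_{i-1})\subset e$ upward until it first meets a singularity, at height $y_i$ say. Let $(x_i,y_i)$ be the leftmost singularity at that height. Stop if the height would exceed $r$. Each step is carried out by applying Lemma~\ref{l:trace} to all downward separatrices.

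Each $(x_i,y_i)$ is a holonomy vector. Let $(x,y)$ be one of the diagonals sought, with $x,y\le r$. As long as $x<x_{i-1}$ we have $y_i\le y$. For the first $i$ with $x_i\le x$, the singularity $(x_i,y_i)$ lies in the closed rectangle of $(x,y)$, and so equals $(x,y)$. Thus every such diagonal is found. The points $(x_i,y_i)$ and $(x_{i+1},y_{i+1})$ are joined by a saddle connection inside $(0,x_i)\times(0,y_{i+1})$. As the $x_i$ decrease and the $y_i$ increase, there are at most $1+3r/\sys$ points.

To find $\sys$, start with $r=2^{-\poly}$ below every altitude of every triangle, so that $r\le\sys$. Double $r$ until a vector of length at most $r$ appears. By (a) the shortest vectors are rectangular, so $r<2\sys$ throughout. Then run the procedure once more, with $r$ between $L\sys$ and $2L\sys$.
\end{proof}

\subsection{Finding flags}

\begin{Lem}\label{l:flag}
Let $Y$ be given by its code. The following take polynomial time.
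\begin{enumerate}
\item[(a)] Given a positive definite $q$, find a flag $(u,v)$ and its perfect form, such that in the basis $(u,v)$ one has $q/\min q=|x+\tau y|^2$ with $|\operatorname{Re}\tau|<1$.
\item[(b)] Given a flag and its perfect form, find its images under $\rho$ and $\iota$, and their perfect forms.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\min q=1$, and let $Q_0\geq0$ be a form of rank one that takes the value $1$ at some minimal vector of $q$. Put $Q_t=tq+(1-t)Q_0$. The set of $t\in(0,1]$ with $\min Q_t=1$ is an interval $[t_*,1]$, and $t_*\ge2^{-\poly}$ by \eqref{e:det}. Since $\Lambda$ is discrete, $Q_{t_*}$ has a minimal vector $w_*$ with $Q_0(w_*)<1$. We call the passage from $q$ to $Q_{t_*}$ \emph{advancing towards} $Q_0$.

To compute $t_*$, let $t$ run through $1,\frac23,\frac49,\dots$. Suppose $t\ge t_*$ is known. List the $w\in\Lambda$ with $Q_t(w)<2$ and $Q_0(w)<1$, and for each solve $Q_{t_w}(w)=1$. Always $t_w\le t_*$. If $t_*\ge2t/3$ then $Q_t\le\frac32Q_{t_*}$, so $w_*$ is on the list. Hence either $\max t_w\ge2t/3$ and this maximum is $t_*$, or $t_*<2t/3$ and we go on. There are polynomially many rounds.

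(a) Scale $q$ so that $\min q=1$, and pick a minimal vector $u$. Advance towards the rank one form $q-(\det q)\,\hat u$. The result has minimal vectors on at least two lines. Let $v$ be the one next after $u$. In the basis $(u,v)$ the result is some $q_b$, and $q=q_b+cy^2$ with $c\ge0$. So $\operatorname{Re}\tau=b\in(-1,1)$. Now advance from $q_b$ towards $(x+y)^2$. This gives a minimal vector with $xy<0$ and creates none with $xy>0$. Thus $(u,v)$ is a flag of the resulting perfect form.

(b) For $\rho$, list the minimal vectors. For $\iota$, advance from $q_{b_+}$ towards $(x-y)^2$, which gives $q_{b_-}$.
\end{proof}

\section{An algorithm for all genera}

Each algorithm below begins with the same \emph{preparation}. Compute $L_0$. Apply the matrix in $\mathrm{GL}_2^+(F)$ that sends two suitably oriented sides of a triangle to $(1,0)$ and $(0,1)$; this only conjugates $\Gamma$. Then run Lemma~\ref{l:code} with $R=L_0$. If the test there fails, $X$ is not a lattice surface, by Theorem~\ref{t:known}(a) and Lemma~\ref{l:beta}. So we may assume that $X$ is given by a code of size $\poly(n)$, and that $(1,0),(0,1)\in\Lambda$.

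\subsection{Tame flags}
For a flag $(u,v)$, let $Y_{u,v}$ be the image of $X$ under the matrix sending $u,v$ to $(1,0),(0,1)$. Two flags lie in the same $\Gamma$-orbit exactly when these surfaces are translation equivalent. If $Y_{u,v}$ is horizontally periodic, the \emph{state} of the flag is the code of $Y_{u,v}$ together with the number $b_+$. It is a complete invariant of the orbit of the flag.

\begin{Prop}\label{p:size}
There is an effective bound $S=\poly(n)$ such that, if $X$ is a lattice surface, the state of every flag has size at most $S$.
\end{Prop}

\begin{proof}
Work on $Y_{u,v}$, and let $A'$ be its area. Since $u\wedge v=1$, Lemma~\ref{l:beta} gives $A'\le L_0$. Since $x^2+y^2\ge q_{b_+}/2$, we have $\sys^2\ge1/2$. Horizontal circumferences lie between $1$ and $L_0$, so heights are at most $L_0$. The number $b_+$ is a fixed rational function of the coordinates of a third minimal vector $w$. By \eqref{e:det},
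\[
|w|^2\le\frac1{1-|b_+|}\le\frac{2}{1-b_+^2}\le4A'^2 .
\]
So, apart from combinatorial data, the state is built from $O(n)$ holonomy vectors of length at most $2L_0$.

The coordinates of such a vector $w$ are the quotients of $D(w\wedge v)/A'$ and $D(u\wedge w)/A'$ by $D(u\wedge v)/A'$. These three numbers are algebraic integers. By Lemma~\ref{l:hodge}, their conjugates are at most $4\kappa DL_0=2^{\poly(n)}$ in absolute value.
\end{proof}

\begin{Def}
A flag $(u,v)$ is \emph{tame} if every horizontal separatrix of $Y_{u,v}$ is a saddle connection of length at most $L_0$, and its state has size at most $S$.
\end{Def}

Lemma~\ref{l:code} tests tameness. The tame flags form fewer than $2^{S+1}$ orbits. Together with Lemma~\ref{l:beta} and Propositions~\ref{p:tiling} and~\ref{p:size}, this gives our stopping criterion.

\begin{Cor}\label{c:tame}
The surface $X$ is a lattice surface if and only if all its flags are tame.
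\end{Cor}

\subsection{Walking through the flags}

\begin{Thm}\label{t:walk}
There is a deterministic algorithm that decides in time $2^{\poly(n)}$ whether $X$ is a lattice surface. If it is, the algorithm stops within time $\mu\cdot\poly(n)$ and returns generators of $\Gamma$ and a fundamental domain. Moreover, the lattice property can be decided in space $\poly(n)$.
\end{Thm}

The output is a graph with $O(\mu)$ edges labeled by matrices of size $\poly(n)$, together with a spanning tree. Generators and vertices of the domain are specified as products of labels along paths. They can be multiplied out in time $\poly(n,\mu)$.

\begin{proof}
Find one flag by Lemma~\ref{l:flag}(a). From the state of a tame flag, Lemmas~\ref{l:flag}(b) and~\ref{l:code} decide whether its images under $\rho$ and $\iota$ are tame. They also give the new states and the change of basis matrices. This takes time $\poly(n)$, because it uses only the current state.

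Search the resulting graph, keeping the states found in a search tree. Reject if a flag is not tame, and accept when no new state appears. By Proposition~\ref{p:tiling} and Corollary~\ref{c:tame}, the answer is correct. Fewer than $2^{S+1}$ states are visited, and for a lattice surface exactly $N\le6\mu/\pi$ are.

In the lattice case, a spanning tree selects flags $f_1,\dots,f_N$ representing the orbits. For each $i$ and each move, the image of $f_i$ is $\gamma f_j$ for a unique $j$ and $\gamma\in\Gamma$. Let $\Gamma'$ be the group generated by these elements $\gamma$. The set $\bigcup_i\Gamma'f_i$ is closed under the moves, so it contains every flag. Since $\Gamma$ acts freely, $\Gamma'=\Gamma$. For the domain, use the triangles from the proof of Proposition~\ref{p:tiling}. Flags related by a move give adjacent triangles, and $\iota^2$ is the change of sign. So a spanning tree of the graph modulo $\iota^2$ selects a connected union of triangles, one from each orbit.

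For the last claim, a nondeterministic machine can guess a sequence of moves that leads to a flag which is not tame, storing only the current state. Savitch's theorem \cite{Sav} turns this into a deterministic procedure using polynomial space.
\end{proof}

\begin{Rmk}
The factor $\mu$ cannot be avoided. A non-cocompact lattice in $\mathrm{PSL}_2(\R)$ is a free product of non-trivial cyclic groups. If there are $r$ factors then $\mu\le2\pi(r-1)$, and by Grushko's theorem every generating set has at least $r$ elements.
\end{Rmk}

\subsection{Random probes}
A \emph{probe of depth} $k$ picks $j\in\{0,\dots,2^k-1\}$ uniformly at random, and applies Lemma~\ref{l:flag}(a) to the form corresponding to the point $z_j=(j+i)/2^k$ of the upper half-plane. It \emph{succeeds} if the resulting flag is not tame. A probe takes time $\poly(n,k)$, and success proves that $X$ is not a lattice surface.

Let $\delta$ be the critical exponent of $\Gamma$, that is, the infimum of the $s\ge0$ for which $\sum_{\gamma\in\Gamma} e^{-s\,d_{\HH}(i,\gamma i)}$ converges. Put $\delta'=\max(\delta,1/2)$.

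\begin{Prop}\label{p:probe}
A probe of depth $k\ge1$ fails with probability at most
\[
2^{\poly(n)}\,k^{3/2}\,2^{-(1-\delta')k}.
\]
\end{Prop}

\begin{proof}
Let $P$ be this probability. Each $z_j$ is within distance $k\log2+1$ of $i$. In the metric given by $z_j$, the ratio of area to $\sys^2$ therefore lies between $\pi/4$ and $2^{k+\poly(n)}$.

Suppose that $z_j$ yields a tame flag $(u,v)$, and let $\tau$ be as in Lemma~\ref{l:flag}(a). The ratio just mentioned is $\operatorname{Im}\tau$ times the area of $Y_{u,v}$, and this area has size $\poly(n)$. Hence $\tau$ lies in a box
\[
|\operatorname{Re}\tau|\le1,\qquad 2^{-\poly(n)}\le\operatorname{Im}\tau\le2^{k+\poly(n)} .
\]
The $1$-neighborhood of the box has width $O(1+y)$ at height $y$, so its hyperbolic area is at most $k\,2^{\poly(n)}$. For each tame flag, carry this neighborhood back by the change of basis, and let $E\subset\HH$ be the union. Then $E$ is $\Gamma$-invariant, and $E/\Gamma$ has area at most $k\,2^{\poly(n)}$.

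Let $M_R$ be the operator on $L^2(\HH/\Gamma)$ that averages over balls of radius $R$, and take $R=k\log2+3$. The disks of radius $0.4$ about the $z_j$ are disjoint. At least $P2^k$ of them lie in $E$, and all of them lie in $B(z,R)$ for every $z\in B(i,1)$. Therefore $M_R1_E\ge cP$ on $B(i,1)$, with $c>0$ absolute.

An element of $\Gamma$ that moves $i$ by at most $2$ is determined by the images of $(1,0)$ and $(0,1)$, which are holonomy vectors of length less than $3$. By \eqref{e:count} there are at most $2^{\poly(n)}$ such elements. So the image of $B(i,1)$ in $\HH/\Gamma$ has area at least $2^{-\poly(n)}$. It follows that
\[
P\le2^{\poly(n)}\,\|M_R1_E\|_2\le2^{\poly(n)}\sqrt k\ \|M_R\| .
\]

By the theorem of Elstrodt, Patterson and Sullivan \cite{Su}, the spectrum of the Laplacian on $\HH/\Gamma$ lies in $[\delta'(1-\delta'),\infty)$. Write a spectral value as $s(1-s)$ with $\frac12\le\operatorname{Re}s\le\delta'$. At this value, averaging over circles of radius $r$ acts as multiplication by the spherical function, which is $O((1+r)e^{-(1-\operatorname{Re}s)r})$. Integrating over $r\le R$ gives $\|M_R\|=O(Re^{-(1-\delta')R})$.
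\end{proof}

\begin{Thm}\label{t:probe}
There is a randomized algorithm that always halts, is always correct, and has the time bounds and the output of Theorem~\ref{t:walk}. If $\delta<1$, it rejects $X$ in expected time $\poly(n,1/(1-\delta))$. In particular, it rejects every non-lattice surface of genus $g$ without removable singularities in expected time $C_g\poly(n)$.
\end{Thm}

\begin{proof}
Share the time equally between the algorithm of Theorem~\ref{t:walk} and independent probes of depths $1,2,3,\dots$. By Proposition~\ref{p:probe}, beyond some depth $\poly(n,1/(1-\delta))$ each probe succeeds with probability at least $1/2$. For the last claim we use Solan's theorem \cite{So}: there is $\varepsilon_g>0$ such that the Veech group of a surface of genus $g$ is either a lattice or has $\delta\le1-\varepsilon_g$. The algorithm does not need to know $\varepsilon_g$.
\end{proof}

\section{Polynomial time in each genus}

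We now fix a stratum in genus $g\ge2$, with no removable singularities. Constants may depend on the stratum, but the degrees of polynomials do not.

\subsection{Where the lattice surfaces lie}
By a \emph{rank two locus} we mean a closed $\mathrm{GL}_2^+(\R)$-invariant affine submanifold $\mathcal M$ of the stratum that has dimension four, has rank two, and is defined over $\Q$. In period coordinates, $\mathcal M$ is locally a finite union of sheets $V\otimes\mathbb C$. Each $V\subset H^1(X,\Sigma;\R)$ is a rational four-dimensional subspace that maps isomorphically to a symplectic subspace of $H^1(X;\R)$. By Filip \cite{Fi}, this image is invariant under the Hodge star. The following is the case of closed orbits in \cite[Theorem~1.5]{EFW}.

\begin{Thm}[Eskin--Filip--Wright]\label{t:efw}
There are finitely many closed orbits, and finitely many rank two loci $\mathcal M_1,\dots,\mathcal M_r$, with the following property. Each lattice surface in the stratum with trace field other than $\Q$ lies on one of these orbits, or has quadratic trace field and lies in some $\mathcal M_i$.
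\end{Thm}

The mechanism in the next lemma is McMullen's \cite{Mc1}; compare \cite[Theorem~1.7]{EFW}. We include a proof of the form we use. Here $x,y$ again denote the classes of $\operatorname{Re}\omega$ and $\operatorname{Im}\omega$.

\begin{Lem}\label{l:eigen}
Let $X$ lie in a rank two locus, and let $x,y$ take values in a real quadratic field $K$ with conjugation $\sigma$. If $T=\operatorname{span}(x,y)$ is orthogonal to $T^\sigma=\operatorname{span}(\sigma x,\sigma y)$ for the intersection form, then $X$ is a lattice surface.
\end{Lem}

\begin{proof}
Take a sheet $V$ through $X$. It is rational, so $V=T\oplus T^\sigma$. Transport this splitting along the orbit of $X$. In absolute cohomology both $V$ and $T$ remain invariant under the Hodge star, and hence so does $T^\sigma$. The symplectic projection $\Pi$ of $H^1(X;\R)$ onto $T$ is defined over $K$. At each point of the orbit, $\Pi$ and its conjugate are orthogonal projections for the Hodge norm.

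Suppose surfaces $X_k$ in the orbit converge to $Z$, and identify their cohomology with that of $Z$. In an integral basis, the projections $\Pi_k$ have a common denominator and are bounded, as are their conjugates. So they take finitely many values. After passing to a subsequence, the $X_k$ have the same projection and the same sheet. They then have the same plane $T$ in relative cohomology, and by continuity so does $Z$. Thus the periods of $Z$ and $X_k$ differ by matrices tending to the identity, and $Z$ is in the orbit. The orbit is closed, so $X$ is a lattice surface.
\end{proof}

\subsection{Testing membership in a locus}
The equations of $\mathcal M$ depend on the triangulation, and we can store only finitely many systems of equations. We therefore move the surface into a fixed compact set, and search there for a triangulation with short edges.

Let $h_t=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$. The nondivergence theorem of Minsky and Weiss \cite[Theorem~6.3]{MW} gives constants $c,r_0>0$ with this property. Let $Y$ have area in $[1,4]$, let $0<r\le r_0$, and let $I$ be a compact interval. If each saddle connection has length at least $r$ on $h_tY$ for some $t\in I$, then $\sys(h_tY)\ge cr$ for some $t\in I$.

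\begin{Prop}\label{p:member}
For a fixed rank two locus $\mathcal M$, one can decide in polynomial time whether a surface given by its code lies in $\mathcal M$.
\end{Prop}

\begin{proof}
Scale the surface by a power of $2$ to get $Y$ with area in $[1,4]$. Fix an integer $\lambda\ge4/c$ and a positive rational $\varepsilon\le cr_0/2$. Put $a=\operatorname{diag}(\lambda,1/\lambda)$. Every vector $w$ satisfies $|h_ta\,w|\ge\lambda|w|$ for one of the two values $t=\pm\lambda^2$. Apply nondivergence to $aY$ with $I=[-\lambda^2,\lambda^2]$ and $r=\min(r_0,\lambda\sys Y)$. Rounding $t$ to the nearest integer changes lengths by a factor less than $2$. So some integer $j$ with $|j|\le\lambda^2$ has
\[
\sys(h_jaY)\ge\min(\varepsilon,\,2\sys Y).
\]
Lemma~\ref{l:short} finds such a $j$. The matrices $h_ja$ preserve area, the horizontal direction, and membership in $\mathcal M$. They form a fixed finite set of rational matrices, so products of polynomially many have polynomial size. After polynomially many steps, $Y$ lies in the compact set
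\[
\mathcal K=\{\,1\le\text{area}\le4,\ \sys\ge\varepsilon\,\}.
\]

For each point of $\mathcal M\cap\mathcal K$ choose a triangulation $\Delta$. Choose also a bounded open rational box $U$ around its edge vectors, in the space of assignments of vectors to edges for which the triangles close up. Take $U$ so small that all triangles stay positively oriented, and that within $U$ the locus $\mathcal M$ is a finite union of rational subspaces. Finitely many pairs $(\Delta,U)$ cover $\mathcal M\cap\mathcal K$. The algorithm stores these pairs and their subspaces. Let $L$ bound all the edge lengths that occur.

If $Y\in\mathcal M$, then $Y$ has a triangulation of one of the stored types $\Delta$, whose edge vectors lie in $U$ and in one of its subspaces. By Lemma~\ref{l:short}(a), each edge vector is a sum of at most $\sqrt2L/\varepsilon$ rectangular vectors of length at most $L$. Lemma~\ref{l:short}(b) lists these. The number of holonomy vectors of length at most $L$ is bounded on $\mathcal K$. So we obtain a bounded number of candidate assignments of vectors to the edges of $\Delta$.

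For each candidate that lies in $U$ and in one of its subspaces, build the corresponding surface $Y'\in\mathcal M$. Apply Lemma~\ref{l:code} to $Y'$, with $R$ the length of the longest horizontal saddle connection of $Y$, and compare codes. Then $Y\in\mathcal M$ if and only if some $Y'$ has the same code as $Y$.
\end{proof}

\subsection{The recognition algorithm}

\begin{Thm}\label{t:fixedGenus}
There is an absolute constant $c$ with the following property. For each $g\ge2$ there is a deterministic algorithm that decides, in time $C_g\,n^c$, whether a translation surface of genus $g$ without removable singularities is a lattice surface.
\end{Thm}

\begin{proof}
There are finitely many strata in genus $g$, and the triangulation tells us which one contains $X$. Let $\mu_0$ bound the covolumes of the finitely many orbits in Theorem~\ref{t:efw}. After the preparation, proceed as follows.
\begin{enumerate}
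\item If all edge vectors are rational, accept.
\item Run the search of Theorem~\ref{t:walk} until it ends or has found more than $6\mu_0/\pi$ states. If it ends, return its answer.
\item Accept if the coordinates of the edge vectors generate a quadratic field, $T$ is orthogonal to $T^\sigma$, and $X$ lies in some $\mathcal M_i$. Otherwise reject.
\end{enumerate}

The first test in (3) is linear algebra in $F$. For the second, the intersection number of classes $\xi,\xi'$ is the sum over all triangles of $\frac12(\xi(e)\xi'(e')-\xi(e')\xi'(e))$, where $e,e'$ are consecutive counterclockwise sides. The third is Proposition~\ref{p:member}. So the running time is as stated.

A surface accepted in (1), (2) or (3) is a lattice surface, by \cite{GJ}, Theorem~\ref{t:walk} or Lemma~\ref{l:eigen} respectively. Conversely, let $X$ be a lattice surface that reaches (3). Its trace field is not $\Q$, by Theorem~\ref{t:known}(b). Its covolume exceeds $\mu_0$, by Proposition~\ref{p:tiling}. By Theorem~\ref{t:efw}, its trace field is quadratic and it lies in some $\mathcal M_i$. By Theorem~\ref{t:known}(b) and (c), it passes the first two tests as well.
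\end{proof}

\begin{Cor}
For surfaces of a fixed genus without removable singularities, there is a deterministic algorithm that rejects each non-lattice surface in time $C_g\poly(n)$, and computes the Veech group of each lattice surface in time $(C_g+\mu)\poly(n)$.
\end{Cor}

\begin{proof}
Run the algorithm of Theorem~\ref{t:fixedGenus}. If it accepts, run that of Theorem~\ref{t:walk}.
\end{proof}

\section{Remaining questions}\label{s:open}

We have not determined whether lattice surfaces can be recognized in time polynomial in $n$ alone. Our proofs give no bound on $C_g$, and no procedure for producing the table used in Theorem~\ref{t:fixedGenus}.

Proposition~\ref{p:probe} isolates one sufficient condition. Suppose that Solan's gap satisfies $\varepsilon_g\ge g^{-C}$ for an absolute constant $C$. Then one probe of depth polynomial in $n$ would decide the lattice property for surfaces of all genera without removable singularities, with one-sided error probability at most $1/2$. We do not know whether the gap is this large.

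\begin{thebibliography}{SmW}

\bibitem[AHT]{AHT} I. Agol, J. Hass and W. Thurston, {\em The computational complexity of knot genus and spanning area}, Trans. Amer. Math. Soc. 358 (2006), 3821--3850.

\bibitem[Ba]{Ba} M. Bainbridge, {\em Euler characteristics of Teichm\"uller curves in genus two}, Geom. Topol. 11 (2007), 1887--2073.

\bibitem[Bow]{Bow} J. Bowman, {\em Teichm\"uller geodesics, Delaunay triangulations, and Veech groups}, Ramanujan Math. Soc. Lect. Notes Ser. 10 (2010), 113--129.

\bibitem[BrJ]{BrJ} S. A. Broughton and C. Judge, {\em Ellipses in translation surfaces}, Geom. Dedicata 157 (2012), 111--151.

\bibitem[Du]{Du} L. Dubois, {\em Computing the intrinsic Delaunay triangulation of a closed polyhedral surface}, arXiv:2601.03954.

\bibitem[ESS]{ESS} B. Edwards, S. Sanderson and T. A. Schmidt, {\em Canonical translation surfaces for computing Veech groups}, arXiv:2012.12444.

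\bibitem[EP]{EP} D. Epstein and R. Penner, {\em Euclidean decompositions of noncompact hyperbolic manifolds}, J. Differential Geom. 27 (1988), 67--80.

\bibitem[EN]{EN} J. Erickson and A. Nayyeri, {\em Tracing compressed curves in triangulated surfaces}, Discrete Comput. Geom. 49 (2013), 823--863.

\bibitem[EFW]{EFW} A. Eskin, S. Filip and A. Wright, {\em The algebraic hull of the Kontsevich--Zorich cocycle}, Ann. of Math. 188 (2018), 281--313.

\bibitem[Fi]{Fi} S. Filip, {\em Semisimplicity and rigidity of the Kontsevich--Zorich cocycle}, Invent. Math. 205 (2016), 617--670.

\bibitem[GF]{GF} I. Gottlieb Fenves, {\em Completely parabolic surfaces are Veech}, arXiv:2610.20566.

\bibitem[GJ]{GJ} E. Gutkin and C. Judge, {\em Affine mappings of translation surfaces: geometry and arithmetic}, Duke Math. J. 103 (2000), 191--213.

\bibitem[HS]{HS} P. Hubert and T. A. Schmidt, {\em Diophantine approximation on Veech surfaces}, arXiv:1010.3475.

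\bibitem[KS]{KS} R. Kenyon and J. Smillie, {\em Billiards on rational-angled triangles}, Comment. Math. Helv. 75 (2000), 65--108.

\bibitem[Mc1]{Mc1} C. McMullen, {\em Billiards and Teichm\"uller curves on Hilbert modular surfaces}, J. Amer. Math. Soc. 16 (2003), 857--885.

\bibitem[Mc2]{Mc2} \bysame, {\em Teichm\"uller geodesics of infinite complexity}, Acta Math. 191 (2003), 191--223.

\bibitem[Mc3]{Mc3} \bysame, {\em Billiards, heights, and the arithmetic of non-arithmetic groups}, Invent. Math. 228 (2022), 1309--1351.

\bibitem[MW]{MW} Y. Minsky and B. Weiss, {\em Nondivergence of horocyclic flows on moduli space}, J. Reine Angew. Math. 552 (2002), 131--177.

\bibitem[M\"o1]{Mo1} M. M\"oller, {\em Variations of Hodge structures of a Teichm\"uller curve}, J. Amer. Math. Soc. 19 (2006), 327--344.

\bibitem[M\"o2]{Mo2} \bysame, {\em Periodic points on Veech surfaces and the Mordell--Weil group over a Teichm\"uller curve}, Invent. Math. 165 (2006), 633--649.

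\bibitem[Mu]{Mu} R. Mukamel, {\em Fundamental domains and generators for lattice Veech groups}, Comment. Math. Helv. 92 (2017), 57--83.

\bibitem[Sav]{Sav} W. Savitch, {\em Relationships between nondeterministic and deterministic tape complexities}, J. Comput. System Sci. 4 (1970), 177--192.

\bibitem[Sch]{Sch} G. Schmith\"usen, {\em An algorithm for finding the Veech group of an origami}, Experiment. Math. 13 (2004), 459--472.

\bibitem[SmW]{SmW} J. Smillie and B. Weiss, {\em Characterizations of lattice surfaces}, Invent. Math. 180 (2010), 535--557.

\bibitem[So]{So} O. N. Solan, {\em Orbits in Teichm\"uller dynamics admits a critical exponent gap}, arXiv:2411.09144.

\bibitem[Su]{Su} D. Sullivan, {\em Related aspects of positivity in Riemannian geometry}, J. Differential Geom. 25 (1987), 327--351.

\bibitem[V]{V} W. Veech, {\em Teichm\"uller curves in moduli space, Eisenstein series and an application to triangular billiards}, Invent. Math. 97 (1989), 553--583.

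\bibitem[Vo]{Vo} G. Voronoi, {\em Sur quelques propri\'et\'es des formes quadratiques positives parfaites}, J. Reine Angew. Math. 133 (1908), 97--178.

\end{thebibliography}
\end{document}
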